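\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The combinatorial foam evaluation functor is nonzero on
  Hamiltonian webs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kronheimer and Mrowka showed that their gauge-theoretic functor
$J^\sharp$ is nonzero on every bridgeless planar web.
The same statement for its combinatorial counterpart $J^\flat$ would
imply the four-color theorem.
We prove it for all Hamiltonian planar webs, including all fullerenes,
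and more generally for every connected planar web with a Tait coloring
in which two of the colors form at most six cycles.
We also prove that $J^\flat(K)$ has even dimension for every connected
planar web $K$ with a vertex, and that $J^\flat$ is monoidal if and only
if rotations of odd order act on these spaces with trace zero.
\end{abstract}

\maketitle

\section{Introduction}

Gauge theory entered the study of the four-color theorem with the work
of Kronheimer and Mrowka \cite{KM-foams}.
They constructed a functor $J^\sharp$ that assigns a vector space over
the two-element field $\F$ to each web in $\Reals^3$, and a linear map
to each foam between webs.
Here a \emph{web} is a trivalent graph, with vertexless circles allowed,
and a \emph{foam} is a singular surface whose generic cross-sections are
webs.

A \emph{Tait coloring} gives each edge of a web one of three colors, so
that all three appear at every vertex.
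We write $\Tait(K)$ for the number of Tait colorings of $K$.
The four-color theorem says that $\Tait(K) > 0$ whenever $K$ is planar
and has no bridge.
The starting point of the gauge-theoretic approach is an analogous
statement for $J^\sharp$:

\begin{theorem}(Kronheimer--Mrowka \cite[Theorem 1.1]{KM-foams})
\label{theorem:km}
A planar web $K$ has $J^\sharp(K) \neq 0$ if and only if it has no
bridge.
\end{theorem}

In \cite[Section 8.3]{KM-foams}, Kronheimer and Mrowka proposed a
combinatorial counterpart $J^\flat$ of $J^\sharp$.
Khovanov and Robert \cite{KR} constructed it for planar webs by means of
an explicit evaluation formula for closed foams.
By \cite{KR,KM-deformation}, see \cite[Section 2]{Boozer-bounds}, every
planar web satisfies
\begin{align}
  \label{eqn:bounds}
  \dim J^\flat(K) \leq \Tait(K) \leq \dim J^\sharp(K).
\end{align}
Equality holds for \emph{reducible} webs, which are those that can be
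simplified to the empty web by removing faces with at most four sides.
Boozer \cite{Boozer-different} proved, however, that $J^\flat$ and
$J^\sharp$ are different functors.
The properties of $J^\sharp$ therefore cannot be transferred to
$J^\flat$ by identifying the two.
We study two of these properties directly.

The first is nonvanishing.
By (\ref{eqn:bounds}), the analog of Theorem \ref{theorem:km} for
$J^\flat$ would imply the four-color theorem.
Beyond the reducible case, nonvanishing has been checked by computer for
the dodecahedral web \cite{KM-foams} and six further webs
\cite{Boozer-bounds}.
An \emph{even 2-factor} of $K$ is a union $s$ of disjoint cycles of even
length that contains every vertex.
Equivalently, $s$ is the union of two color classes of a Tait coloring.
We shade the components of $S^2 - s$ black and white, so that each cycle
of $s$ has a different shade on its two sides.
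Our main result is:

\begin{theorem}
\label{theorem:nonvanishing}
Let $K$ be a connected planar web with a vertex, and let $s$ be an even
2-factor with $k$ black and $r$ white complementary components.
If $r \leq 3$, then
\begin{align*}
  \dim J^\flat(K) \geq (4-r)\,2^k.
\end{align*}
\end{theorem}

The number of cycles of $s$ is $k + r - 1$, and the two shades can be
exchanged.
Hence $J^\flat(K) \neq 0$ whenever $s$ has at most six cycles.
A Hamiltonian cycle is an even 2-factor with $k = r = 1$.
Kardo\v{s} \cite{Kardos} proved, with computer assistance, that every
3-connected planar cubic graph whose faces have at most six sides is
Hamiltonian.
We thus obtain a categorified form of Tait's observation that
Hamiltonian webs are colorable:

\begin{corollary}
Every Hamiltonian planar web $K$ has $\dim J^\flat(K) \geq 6$.
This applies to every 3-connected planar web whose faces have at most
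six sides, and in particular to every fullerene.
\end{corollary}

No fullerene is reducible.
In Section \ref{sec:nonvanishing} we extend the corollary to vertex sums
of Hamiltonian webs, and we give a second criterion for nonvanishing in
terms of the graph polynomial of Alon and Tarsi.

Our next result needs no hypothesis on colorings.
Note that $\Tait(K)$ is divisible by six if $K$ has a vertex.

\begin{theorem}
\label{theorem:parity}
For every connected planar web $K$ with a vertex, $\dim J^\flat(K)$ is
even.
\end{theorem}

The second property is monoidality.
Disjoint union of foams gives an injective map
\begin{align}
  \label{eqn:monoidal}
  J^\flat(K) \otimes J^\flat(L) \rightarrow J^\flat(K \sqcup L).
\end{align}
We call $K$ \emph{monoidal} if this map is an isomorphism for all $L$.
The corresponding map for $J^\sharp$ is always an isomorphism, and the
question for $J^\flat$ is raised in \cite[Section 2]{Boozer-bounds}.
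We show that only symmetric webs can cause a failure.
By a \emph{rotation} of a connected planar web we mean an automorphism
of the graph induced by an orientation-preserving homeomorphism of the
plane.

\begin{theorem}
\label{theorem:monoidal}
The functor $J^\flat$ is monoidal if and only if, for every connected
planar web $K$ with a vertex, every rotation of $K$ of odd order greater
than one has trace zero on $J^\flat(K)$.
More precisely, if this condition holds for the webs with at most $N$
vertices, then all planar webs with at most $N$ vertices are monoidal.
\end{theorem}

These results fall short of settling either question in full.
We do not know whether $J^\flat$ is nonzero on every bridgeless planar
web, or whether the trace condition always holds.

Several of our tools come from earlier work.
The cancellation of poles by Kempe switches is due to Khovanov and
Robert \cite{KR}, following Robert and Wagner \cite{RW}.
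The local moves in Lemma \ref{lemma:reduce} go back to
\cite{Khovanov,KM-foams,KR}.
The foams that we call cones were, as far as we know, first used by
Kronheimer and Mrowka in their calculation for the dodecahedral web.
The proof of Theorem \ref{theorem:parity} is modeled on Wu's formula and
on Arnold's use \cite{Arnold} of the fixed locus of an involution as a
characteristic class.

\section{Preliminary results}

\subsection{Foam evaluation}

We regard planar webs as lying in $S^2 = \partial B$, where $B$ is the
3-ball.
A \emph{half-foam} with boundary $K$ is a foam in $B$ bounded by $K$,
and a \emph{cobordism} is a foam in $\Reals^2 \times [0,1]$.
The singular set of a foam consists of \emph{seams}, along which three
sheets meet, and \emph{tetrahedral points}, at which four seams meet.
The components of its complement are the \emph{facets}, and they may
carry dots.
Throughout, $a,b,c$ denote $1,2,3$ in some order.

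A \emph{coloring} $\gamma$ of a foam $F$ labels the facets by $1,2,3$ so
that all three labels appear along each seam.
Let $d_a$ be the number of dots on facets of color $a$.
Let $\Sigma_a$ be the closure of the union of the facets not of color
$a$; it is a surface.
Take variables $u_1,u_2,u_3$ of degree 2 over $\F$, subject to
$u_1 + u_2 + u_3 = 0$, and adjoin their square roots.
The \emph{weight} of $\gamma$ is
\begin{align*}
  w(\gamma) = \prod_{a} u_a^{\,d_a - \chi(\Sigma_a)/2}.
\end{align*}
Its degree does not depend on $\gamma$ and is denoted $\deg F$.
The evaluation formula of \cite{KR}, with the first elementary symmetric
function set to zero, assigns to a closed foam $Z$ the sum
$\langle Z \rangle = \sum_\gamma w(\gamma)$.

\begin{theorem}(Khovanov--Robert \cite[Theorem 2.17]{KR})
For a closed foam $Z \subset \Reals^3$, the sum $\langle Z \rangle$ is a
symmetric polynomial in $u_1,u_2,u_3$, homogeneous of degree $\deg Z$.
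\end{theorem}

The element $J^\flat(Z) \in \F$ is the constant term of
$\langle Z \rangle$.
Half-foams with boundary $K$ are paired by
$(F,G) = J^\flat(F \cup \bar{G})$, where the bar denotes reflection.
The graded vector space $J^\flat(K)$ is their span modulo the radical of
this symmetric form.
Its pieces in degrees $d$ and $-d$ are dual to each other.
We will use the evaluation of a sphere with $m$ dots:
\begin{align}
  \label{eqn:sphere}
  \text{the constant term of }
  \sum_a \frac{u_a^m}{u_b u_c}
  \text{ is $1$ if $m = 2$, and $0$ otherwise.}
\end{align}

Identify the colors with the nonzero elements of the group
$V = \{0,1,2,3\} \cong (\Ints/2)^2$.
The \emph{regions} of a foam in $B$ or $S^3$ are the components of its
complement.
A \emph{region coloring} labels them by elements of $V$, so that the two
sides of each facet have different labels.
Adding the labels on the two sides of each facet gives a coloring of the
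foam.
Since the ambient space is simply connected, every coloring comes from
exactly four region colorings, which differ by translation.
The surface $\Sigma_a$ separates the regions colored $0$ or $a$ from
those colored $b$ or $c$.
In the same way, Tait colorings of $K$ correspond to colorings of its
faces by $V$.

\subsection{Cones}

Let $K$ be connected and bridgeless, with a vertex, so that its faces
are closed disks.
Given a face coloring, let $P_{ij}$ be the union of the faces colored
$i$ or $j$, and put $n_a = \chi(P_{bc})$.
Then $\chi(P_{0a}) = 2 - n_a$, and
\begin{align}
  \label{eqn:n}
  n_a = \#\{\text{faces colored $b$ or $c$}\} -
  \#\{\text{edges between a $b$-face and a $c$-face}\}.
\end{align}

Let $I$ be a set of pairwise nonadjacent faces.
In a collar $S^2 \times [0,1]$ of $\partial B = S^2 \times \{0\}$, define
the \emph{cone}
\begin{align*}
  C_I = (K \times [0,1]) \cup \bigcup_{f \notin I} (f \times \{1\}).
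\end{align*}
We call $e \times [0,1]$ the \emph{wall} over the edge $e$, and
$f \times \{1\}$ the \emph{roof} over the face $f$.
The half-foam $C_I$ has one \emph{chamber} under each roof, and one
central region, which meets $S^2$ in the faces of $I$.
Give the central region the color $0$.
The colorings of $C_I$ then correspond to the face colorings in which
$I$ is exactly the set of faces colored $0$.
The surface $\Sigma_a$ is a copy of $P_{bc}$ pushed into $B$, so
\begin{align}
  \label{eqn:cone}
  w(\gamma) = \prod_a u_a^{-n_a/2}.
\end{align}

\subsection{Reduced foams}

The \emph{matrix} of a foam records, for each Tait coloring of its
boundary, the sum of the weights of the colorings that extend it.
Weights multiply under gluing, because the surfaces $\Sigma_a$ are glued
along circles.
We may therefore replace a piece of a foam by any linear combination of
pieces with the same matrix, without changing any evaluation.

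We call a half-foam or cobordism \emph{reduced} if it has a coloring, it
has no closed component, no seam has tetrahedral points at both ends,
and no facet is a disk disjoint from the boundary.
In a reduced foam, every seam is a circle or has an end on the boundary.
Hence a facet disjoint from the boundary is bounded by seam circles and
has Euler characteristic at most zero.

\begin{lemma}
\label{lemma:reduce}
Every foam has the same matrix as a linear combination of reduced foams
whose coefficients are symmetric polynomials.
In any computation of $J^\flat$, a foam can therefore be replaced by a
sum of reduced foams of the same degree.
\end{lemma}

\begin{proof}
A foam with no coloring has zero matrix, and a closed component can be
replaced by its evaluation.
So consider a foam with a coloring.

Suppose that a seam has tetrahedral points at both ends.
The four regions at a tetrahedral point have distinct colors, and these
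determine a local orientation.
The orientations at the two ends of a seam are opposite, so the two ends
are different points.
A small ball around the seam thus meets the foam in a half-foam bounded
by the triangular prism graph.
Each of the six Tait colorings of the prism extends uniquely over this
half-foam, and all three surfaces $\Sigma_a$ are disks.
The same holds for the cone $C_I$ on the prism, where $I$ consists of the
two triangles.
This cone has no tetrahedral points.
Substituting it lowers the number of tetrahedral points by two.

Suppose that there is no such seam, but that some facet is a disk
disjoint from the boundary, with $m$ dots.
It is bounded by a seam circle, and near it the foam is a tube with a
membrane across it.
If the ends of the tube have colors $a \neq b$, the weight of this piece
is $u_c^m (u_a u_b)^{-1/2}$.
If they have the same color, there is no extension.
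Now cap off the two ends of the tube separately, and let $x$ and $x'$
denote dots on the two caps.
For colors $a \neq b$ the undotted caps have weight
$u_c^{-1}(u_a u_b)^{-1/2}$, and $u_a + u_b = u_c$.
So the caps decorated by $(x + x')^{m+1}$ have the same matrix as the
original piece.
This substitution removes a seam circle and creates no tetrahedral
points.

The first claim follows by induction on the numbers of tetrahedral
points, seam circles and components, ordered lexicographically.
The second follows because matrices are homogeneous, and coefficients of
positive degree do not contribute to constant terms.
\end{proof}

\section{Nonvanishing results}
\label{sec:nonvanishing}

The idea is to pair the cones on two different color classes of one face
coloring.
The resulting closed foam has very few colorings.

\begin{proof}[Proof of Theorem \ref{theorem:nonvanishing}]
Color the cycles of $s$ alternately by $2$ and $3$, and color the
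remaining edges by $1$.
Choose a corresponding face coloring in which the white faces have
colors $0,1$ and the black faces have colors $2,3$.
Let $I$ and $I'$ be the sets of faces colored $0$ and $1$.
The closed foam $Z = C_I \cup \bar{C}_{I'}$ is
\begin{align*}
  Z = (K \times [-1,1]) \cup
  \bigcup_{f \notin I} (f \times \{1\}) \cup
  \bigcup_{f \notin I'} (f \times \{-1\})
  \subset S^2 \times \Reals \subset S^3.
\end{align*}
It has an upper region, which contains $f \times (-1,1)$ for $f \in I$,
and a lower region, which contains $f \times (-1,1)$ for $f \in I'$.
Its other regions are the chambers $f \times (-1,1)$ over the black
faces.

We list the colorings of $Z$.
Give the upper region the color $0$.
The lower region is adjacent to it, so it has a color $a \neq 0$.
Every chamber is adjacent to both of these regions, so it has color $b$
or $c$.
The faces in a black component of $S^2 - s$ form a connected bipartite
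adjacency graph, so their chambers can be colored in exactly two ways.
There are no further constraints, and $Z$ has $3 \cdot 2^k$ colorings.

Let $P$ be the union of the black faces.
It is a planar surface with $k$ components and $k + r - 1$ boundary
circles, so $\chi(P) = k - r + 1$.
The surface $\Sigma_a$ is the boundary of $P \times [-1,1]$, so
$\chi(\Sigma_a) = 2(k - r + 1)$.
The surface $\Sigma_b$ bounds the union of the lower region and the
chambers colored $c$.
This union deformation retracts onto the ball below $S^2 \times \{-1\}$,
so $\chi(\Sigma_b) = 2$.
Likewise $\chi(\Sigma_c) = 2$.
The weight of the coloring is therefore $u_a^{r-1-k}/(u_b u_c)$.

Choose an edge $e_0$ not in $s$.
For $1 \leq j \leq k$, choose an edge $e_j$ of $s$ on the boundary of the
$j$-th black component.
The wall over $e_0$ has color $a$.
The wall over $e_j$ has color $b$ for one coloring of the $j$-th black
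component, and color $c$ for the other.
With $m_j$ dots on the wall over $e_j$, the evaluation of $Z$ is
\begin{align}
  \label{eqn:evaluation}
  \sum_a \frac{u_a^{m_0 + r - 1}}{u_b u_c}
  \prod_{j=1}^k \frac{u_b^{m_j} + u_c^{m_j}}{u_a}.
\end{align}
The $j$-th factor of the product is $0$ if $m_j = 0$, and is $1$ if
$m_j = 1$.

For $0 \leq m \leq 3 - r$ and $T \subset \{1, \dots, k\}$, let $F_{m,T}$
be the cone $C_I$ with $m$ dots over $e_0$ and one dot over $e_j$ for
each $j \in T$.
Define $G_{m,T}$ from $C_{I'}$ in the same way.
By (\ref{eqn:evaluation}), the pairing $(F_{m,T}, G_{m',T'})$ is zero
unless $T'$ contains the complement of $T$.
If $T'$ equals the complement of $T$, then by (\ref{eqn:sphere}) the
pairing is $1$ exactly when $m + m' = 3 - r$.
The matrix of pairings is thus block triangular, with invertible
diagonal blocks.
Its rank is $(4-r)2^k$, and this is a lower bound for
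$\dim J^\flat(K)$.
\end{proof}

A \emph{vertex sum} of two planar webs is formed by deleting a vertex
from each and joining the loose ends by three disjoint edges.
This operation does not preserve Hamiltonicity, but it does preserve our
bound:

\begin{theorem}
Let $K$ be built by repeated vertex sums from connected planar webs with
vertices, each of which has an even 2-factor with $r = 1$.
Then $\dim J^\flat(K) \geq 6$.
\end{theorem}

\begin{proof}
We claim that for each vertex $v$ of $K$ there is a closed foam $Z$ with
cross-section $K$ that has the following property.
For each of the six ways to color the edges at $v$, the colorings of $Z$
that extend it have total weight $1/(u_1u_2u_3)$.
Putting dots next to the three edges at $v$ then gives the same
evaluations as for the dotted theta foam.
These evaluations form a pairing of rank 6, so the claim implies the
theorem.

If $K$ itself has an even 2-factor with $r = 1$, take the foam $Z$ of the
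previous proof.
Put one dot over each $e_j$ with $j \geq 1$, except for the black
component that touches $v$.
The colors at $v$ determine $a$ and the coloring of that component.
Summing over the other components gives
$u_a^{-k}(u_bu_c)^{-1}u_a^{k-1} = 1/(u_1u_2u_3)$.

Now let $K$ be the sum of $K_1$ and $K_2$ at the vertices $v_1$ and
$v_2$, with $v$ in $K_1$.
By induction we have foams $Z_1$ for $(K_1,v)$ and $Z_2$ for
$(K_2,v_2)$.
Remove small balls around $v_1$ and $v_2$ and glue, to get a closed foam
$Z$ with cross-section $K$.
A coloring of $Z$ is a pair of colorings that agree at $v_1$ and $v_2$.
Each $\Sigma_a$ is a connected sum, so the weight is the product of the
two weights times $u_1u_2u_3$.
The sum over the colorings of $Z_2$ cancels this last factor, and the
claim follows.
\end{proof}

Pairing a cone with itself gives a different criterion.
The \emph{graph polynomial} of a graph $H$ is the product of
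$x_f + x_g$ over its edges $fg$, taken here with coefficients in $\F$.
Alon and Tarsi \cite{AT} used its coefficients to prove coloring
theorems.

\begin{theorem}
Let $K$ be a connected bridgeless planar web with a vertex, and let $H$
be obtained from its dual graph by deleting a nonempty independent set
$I$.
If the graph polynomial of $H$ contains a monomial in which every
exponent is at most 2, then $J^\flat(K) \neq 0$.
\end{theorem}

\begin{proof}
The colorings of $C_I \cup \bar{C}_I$ are the proper colorings $\gamma$
of $H$ by $1,2,3$.
Put $m_f$ dots on the roof over each face $f \notin I$.
By (\ref{eqn:n}) and (\ref{eqn:cone}), the evaluation is
\begin{align*}
  \sum_\gamma \ \prod_{fg \in H} (u_{\gamma(f)} + u_{\gamma(g)})
  \prod_{f \in H} \frac{u_{\gamma(f)}^{m_f}}
  {\prod_{a \neq \gamma(f)} u_a}.
\end{align*}
Improper colorings contribute zero, so we may sum over all maps
$\gamma$.
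Expand the first product and apply (\ref{eqn:sphere}) at each vertex of
$H$.
The constant term is the coefficient of $\prod_f x_f^{2 - m_f}$ in the
graph polynomial.
\end{proof}

\section{Parity results}

We now prove Theorem \ref{theorem:parity}.
By (\ref{eqn:bounds}) we may assume that $K$ has a Tait coloring, and
hence no bridge.
Since opposite degrees are dual, it is enough to show that the
degree-zero part $J^\flat(K)_0$ has even dimension.

A nondegenerate symmetric form over $\F$ has a unique
\emph{characteristic vector} $\omega$, which satisfies
$(F,F) = (F,\omega)$ for all $F$.
The form is an orthogonal sum of lines and hyperbolic planes, so
$(\omega,\omega)$ is the dimension mod 2.
We will write the characteristic vector of $J^\flat(K)_0$ as a sum of
dotted cones.
To do so we use one variable for each of the four region colors.

\subsection{A four-variable evaluation}

Take independent variables $Y_0, \dots, Y_3$ over $\F$, and set
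\begin{align*}
  z &= Y_0 + Y_1 + Y_2 + Y_3, &
  y_a &= Y_b + Y_c, &
  p_a &= (Y_0 + Y_a)(Y_b + Y_c) = y_a(y_a + z).
\end{align*}
Note that $y_1 + y_2 + y_3 = 0$ and $p_1 + p_2 + p_3 = 0$.
Fix a face $f_0$ of $K$.

Let $M$ be either the sphere $S^2$, divided into regions by $K$, or the
ball $B$, divided into regions by a reduced half-foam $F$ with boundary
$K$.
Given a region coloring and distinct $i,j \in V$, let $M_{ij}$ be the
closure of the union of the regions colored $i$ or $j$.
Define
\begin{align*}
  \Psi(M) = \prod_a (Y_0 + Y_a) \cdot
  \sum_\gamma \ \prod_a p_a^{d_a}
  \prod_{0 \leq i < j \leq 3} (Y_i + Y_j)^{-\chi(M_{ij})}.
\end{align*}
The sum runs over the region colorings that give $f_0$ the color $0$,
and $d_a = 0$ if $M = S^2$.

\begin{lemma}
\label{lemma:polynomial}
The rational function $\Psi(M)$ is a polynomial.
\end{lemma}

\begin{proof}
We first show that each component $C$ of $M_{ij}$ has $\chi(C) \leq 1$.
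For $M = S^2$ this holds because $C$ is a planar surface with nonempty
boundary.
For $M = B \subset S^3$ we have $2\chi(C) = \chi(\partial C)$.
Different components of $\partial C$ bound different components of
$S^3 - C$, so at most one of them meets $S^2$.
Any other component of $\partial C$ is a closed component of some
$\Sigma_a$.
Since $F$ is reduced, it consists of facets of nonpositive Euler
characteristic glued along circles.
Hence $\chi(\partial C) \leq 2$.

Fix $i \neq j$.
We show that there is no pole along $Y_i + Y_j = 0$.
A \emph{switch} exchanges the colors $i$ and $j$ on one component of
$M_{ij}$ that does not contain $f_0$.
Switches commute and leave $M_{ij}$ unchanged.
Group the colorings into classes under switches.

Choose a cell decomposition of $M$ compatible with the regions, and
compute each Euler characteristic as an alternating count of open cells.
The term of a coloring becomes a product of one factor for each cell and
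one for each dot.
Each factor depends only on the colors of the adjacent regions, and is
equivariant under permutations of $V$.
A cell or dot is adjacent to regions in at most one component of
$M_{ij}$.
The sum over a class therefore has the form
\begin{align*}
  (Y_i + Y_j)^{-\chi(M_{ij})}\, h \prod_C (g_C + g_C').
\end{align*}
Here $C$ runs over the components that can be switched, $h$ and $g_C$
have no pole along $Y_i + Y_j = 0$, and $g_C'$ is obtained from $g_C$ by
exchanging $Y_i$ and $Y_j$.
Each factor $g_C + g_C'$ vanishes along $Y_i + Y_j = 0$.

Since $\chi(M_{ij})$ is at most the number of components of $M_{ij}$, no
pole remains if $0 \notin \{i,j\}$.
If $0 \in \{i,j\}$, at most a simple pole remains, and the prefactor in
$\Psi(M)$ cancels it.
\end{proof}

We now make the two cases explicit.
For $M = S^2$ we have $M_{ij} = P_{ij}$, so
\begin{align*}
  \Psi(S^2) = \sum_\gamma \prod_a (y_a + z)^{n_a - 1} y_a^{-n_a}.
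\end{align*}
This is homogeneous of negative degree, so it is zero by Lemma
\ref{lemma:polynomial}.
Multiplying by $\prod_a (y_a + z)$ gives
\begin{align}
  \label{eqn:psi-sphere}
  \sum_\gamma \prod_a p_a^{-n_a} (y_a + z)^{2n_a} = 0.
\end{align}
For $M = B$ we have
$\partial M_{bc} = \Sigma_a \cup P_{bc}$ and
$\partial M_{0a} = \Sigma_a \cup P_{0a}$.
Thus $2\chi(M_{bc}) = \chi(\Sigma_a) + n_a$ and
$2\chi(M_{0a}) = \chi(\Sigma_a) + 2 - n_a$, and so
\begin{align}
  \label{eqn:psi-ball}
  \Psi(B) = \sum_\gamma \prod_a
  p_a^{\,d_a - (\chi(\Sigma_a) + n_a)/2}\,(y_a + z)^{n_a}.
\end{align}
If $\deg F = 0$, this is homogeneous of degree zero, so it is a constant
by Lemma \ref{lemma:polynomial}.

\subsection{The characteristic vector}

Define a power series
\begin{align*}
  A(x) = x + x^2 + x^4 + x^8 + \cdots \in \F[[x]].
\end{align*}
It is additive and satisfies $A(x) + A(x)^2 = x$.
When $z = 1$ we therefore have $y_a = A(p_a)$, and
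$\F[[y_1,y_2]] = \F[[p_1,p_2]]$.

Let $I$ range over the sets that occur as the set of faces colored $0$
in a face coloring with $f_0 \in I$.
Let $\Phi_I$ consist of the roofs of $C_I$, together with the walls over
the edges that separate two faces not in $I$.
Write $x_\phi$ for a dot on $\phi \in \Phi_I$, and set
\begin{align*}
  W_I = \prod_{\phi \in \Phi_I} (1 + A(x_\phi))^{-1}.
\end{align*}
Decorating $C_I$ by $W_I$ gives a formal sum of dotted half-foams, with
finitely many terms in each degree.
Let $\omega_I$ be its part of degree zero, and put
$\omega = \sum_I \omega_I \in J^\flat(K)_0$.

\begin{proposition}
\label{prop:characteristic}
The vector $\omega$ is the characteristic vector of $J^\flat(K)_0$, and
$(\omega,\omega) = 0$.
\end{proposition}

\begin{proof}
Set $z = 1$ and $\Theta = \prod_a (1 + A(p_a))$.
Consider a face coloring in which $I$ is the set of faces colored $0$,
and let $N_I$ be the number of faces not in $I$.
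We evaluate $\prod_a (1 + y_a)^{n_a}$ using (\ref{eqn:n}).
A face of color $a$ contributes
$(1 + y_b)(1 + y_c) = \Theta/(1 + y_a)$, and its roof has color $a$.
An edge between a $b$-face and a $c$-face contributes $1/(1 + y_a)$, and
its wall has color $a$.
Hence
\begin{align}
  \label{eqn:wu}
  \prod_a (1 + y_a)^{n_a} = \Theta^{N_I}\, W_I(\gamma),
\end{align}
where $W_I(\gamma)$ is obtained by substituting $p_a$ for each dot of
color $a$.

Let $F$ be a reduced half-foam of degree zero.
We compute the constant $\Psi(B)$ in two ways.
Setting $z = 0$ in (\ref{eqn:psi-ball}) gives
$\sum_\gamma w(\gamma)^2$, evaluated at $u_a = y_a$.
In characteristic two this is $\langle F \cup \bar{F} \rangle$, because
each entry of the matrix of $F$ is paired with itself.
So $\Psi(B) = (F,F)$.

Now set $z = 1$ in (\ref{eqn:psi-ball}), and group the colorings by the
set $I$ of faces colored $0$.
The colorings in one group are precisely those of $F \cup \bar{C}_I$.
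By (\ref{eqn:cone}), the product of the powers of the $p_a$ is the weight
of such a coloring, evaluated at $u_a = p_a$.
By (\ref{eqn:wu}), the group therefore contributes $\Theta^{N_I}$ times
the evaluation at $u_a = p_a$ of $F \cup \bar{C}_I$ decorated by $W_I$.
This evaluation is a power series in $p_1,p_2$ with constant term
$(F,\omega_I)$, and $\Theta$ has constant term $1$.
So $\Psi(B) = (F,\omega)$.

Both $(F,F)$ and $(F,\omega)$ are additive in $F$.
By Lemma \ref{lemma:reduce}, the reduced half-foams of degree zero span
$J^\flat(K)_0$.
Thus $\omega$ is the characteristic vector.

Finally, set $z = 1$ in (\ref{eqn:psi-sphere}) and group the terms in
the same way.
The group for $I$ contributes $\Theta^{2N_I}$ times the evaluation at
$u_a = p_a$ of $C_I \cup \bar{C}_I$ decorated by $W_I^2$.
The series $W_I^2$ is the sum of the squares of the homogeneous parts of
$W_I$.
Corresponding facets of the two cones always have the same color.
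So the constant term of this contribution is $(\omega_I,\omega_I)$.
It follows that
$(\omega,\omega) = \sum_I (\omega_I,\omega_I) = 0$.
\end{proof}

Proposition \ref{prop:characteristic} shows that $\dim J^\flat(K)_0$ is
even, which proves Theorem \ref{theorem:parity}.

\section{Monoidality results}

\subsection{Traces}

Given a cobordism $\phi$ from $K$ to itself, let $\hat\phi$ be the closed
foam in $\Reals^2 \times S^1 \subset \Reals^3$ obtained by gluing its two
ends.
We say that $K$ has the \emph{trace property} if
\begin{align}
  \label{eqn:trace}
  J^\flat(\hat\phi) = \tr J^\flat(\phi)
\end{align}
for all such $\phi$.
Both sides are zero unless $\deg \phi = 0$.
Both sides are also unchanged when a composite $\alpha\beta$ is replaced
by $\beta\alpha$.
So (\ref{eqn:trace}) holds whenever $\phi$ factors through a web with the
trace property, such as the empty web.

\begin{lemma}
\label{lemma:trace}
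A web $K$ is monoidal if and only if it has the trace property.
In that case, the identity cobordism of $K$ can be replaced, inside any
closed foam, by a sum of cobordisms that factor through the empty web,
without changing the value of $J^\flat$.
\end{lemma}

\begin{proof}
Suppose that $K$ has the trace property.
Choose dual homogeneous bases $F_\nu$ and $G_\nu$ of $J^\flat(K)$, and
put $\epsilon = \sum_\nu F_\nu \bar{G}_\nu$.
Let $Z$ be a closed foam that meets a ball $D^2 \times [0,1]$ in
$K \times [0,1]$.
The complementary ball in $S^3$ contains a cobordism $\phi$ from $K$ to
itself, and $J^\flat(Z) = J^\flat(\hat\phi)$.
Replacing $K \times [0,1]$ by $\epsilon$ gives the value
$\sum_\nu (\phi F_\nu, G_\nu) = \tr J^\flat(\phi)$, which is the same.
Applying this replacement next to the boundary of a half-foam for
$K \sqcup L$ shows that (\ref{eqn:monoidal}) is onto.

Conversely, suppose that (\ref{eqn:monoidal}) is onto when $L$ is the
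mirror image of $K$.
Bend $K \times [0,1]$ into a half-foam for $K \sqcup L$, and write its
class as a sum of disjoint unions of half-foams.
Pairing with the bent form of $\phi$ shows that there is a fixed
endomorphism $\epsilon$ of $J^\flat(K)$ such that
$J^\flat(\hat\phi) = \tr(J^\flat(\phi)\,\epsilon)$ for all $\phi$.
The cobordisms that factor through the empty web satisfy
(\ref{eqn:trace}), and they span the endomorphisms of $J^\flat(K)$.
Hence $\epsilon$ is the identity.
\end{proof}

\subsection{Cobordisms of nonpositive degree}

Cut a foam open along its singular set.
Each facet $f$ becomes a compact surface with corners.
There are six corners at each tetrahedral point and three at each vertex
of the boundary web.
Define
\begin{align*}
  e(f) = \chi(f) - \tfrac{1}{4}\,\#\{\text{corners of $f$}\}.
\end{align*}
In a surface $\Sigma_a$, four corners meet at each tetrahedral point and
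two meet at each boundary vertex.
So $\chi(\Sigma_a)$ is the sum of $e(f)$ over the facets of $\Sigma_a$.
Every facet lies in two of the three surfaces, and therefore
\begin{align}
  \label{eqn:gauss-bonnet}
  \deg F = 2\,\#\{\text{dots}\} - 2\sum_f e(f).
\end{align}
A \emph{rectangle} is a disk facet whose sides are alternately two edges
of the boundary web and two seams.

\begin{proposition}
\label{prop:factor}
Let $\phi$ be a reduced cobordism with $\deg \phi \leq 0$ between two
webs that have $N$ vertices each and no vertexless circles.
Then either $\phi$ factors through a web with $N - 2$ vertices, or all
facets of $\phi$ are undotted rectangles.
\end{proposition}

\begin{proof}
We use induction on the number of tetrahedral points.
Suppose that some facet has $e(f) > 0$.
Since $\phi$ is reduced, $f$ meets the boundary.
So it is a disk with two or three corners, and exactly one of its sides
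is an edge of a boundary web.
The two ends of this edge are distinct, because $\phi$ has a coloring.
Push the boundary plane across a neighborhood of $f$.

If $f$ has two corners, the new cross-section is obtained by unzipping
the edge, and it has $N - 2$ vertices.
If $f$ has three corners, the third is a tetrahedral point.
The new cross-section is then obtained by an I--H move on the edge, and
the piece that we have split off has degree 1.
The rest of $\phi$ is reduced, has negative degree, and has one
tetrahedral point fewer.
A foam made of undotted rectangles has degree zero.
So by induction the rest of $\phi$ factors through a web with $N - 2$
vertices.

Suppose now that no facet has $e(f) > 0$.
By (\ref{eqn:gauss-bonnet}), there are no dots and every facet has
$e(f) = 0$.
A facet that meets the boundary is then a disk with four corners.
If it were not a rectangle, two of its corners would be tetrahedral
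points joined by a seam, which is excluded.
So these facets are rectangles, and their union is a union of components
of $\phi$.
Since $\phi$ has no closed component, there are no other facets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:monoidal}]
A rotation $\sigma$ of a connected web $K$ with a vertex is realized by
an isotopy of the plane.
This gives a cobordism, which we also call $\sigma$.
The colorings of $\hat\sigma$ are the Tait colorings fixed by $\sigma$.
Each has weight $1$, because the surfaces $\Sigma_a$ consist of tori.
Permutations of the colors act freely on these colorings, so
\begin{align}
  \label{eqn:rotation}
  J^\flat(\hat\sigma) = 0.
\end{align}
By Lemma \ref{lemma:trace}, if $K$ is monoidal then
$\tr J^\flat(\sigma) = 0$.

Conversely, assume the condition on rotations for webs with at most $N$
vertices.
Over $\F$, a linear map and its square have the same trace.
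Any rotation therefore has the same trace as one of its powers of odd
order.
If that power is the identity, the trace is $\dim J^\flat(K)$ mod 2,
which is zero by Theorem \ref{theorem:parity}.
So all rotations of these webs have trace zero.

We prove that every web $K$ with at most $N$ vertices has the trace
property.
We use induction on the number of vertices, and then on the number of
components.
The empty web has the trace property.
So does the circle, because the neck-cutting relation \cite{KR} factors
its identity cobordism through the empty web.

Suppose that $K$ is disconnected.
Let $K'$ be an innermost component, which lies in a disk disjoint from
the rest of $K$.
By induction $K'$ has the trace property.
Both sides of (\ref{eqn:trace}) are sums of evaluations of closed foams
that contain $\phi$.
So by Lemma \ref{lemma:trace} we may replace $\phi$ by a sum of
cobordisms that factor through $K - K'$.
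This web also has the trace property by induction, and
(\ref{eqn:trace}) follows.

Suppose that $K$ is connected and has a vertex.
By Lemma \ref{lemma:reduce} we may assume that $\phi$ is reduced and has
degree zero.
If it factors through a web with fewer vertices, we are done by
induction.
Otherwise, by Proposition \ref{prop:factor}, it consists of undotted
rectangles.
The seams and rectangles then define an involution of the disjoint union
of the two copies of $K$.
If the involution preserves each copy, then $\phi$ is a disjoint union of
two half-foams.
It then has the same matrix as a cobordism that factors through the
empty web, and (\ref{eqn:trace}) holds.

If the involution exchanges the copies, then $\phi$ is abstractly
$K \times [0,1]$, and it defines an automorphism $\sigma$ of $K$.
The three sheets along each seam carry the cyclic order of the edges at
its lower end to the cyclic order at its upper end.
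So $\sigma$ extends to an orientation-preserving homeomorphism of $S^2$.
It preserves the outer face, because the annulus swept out by the outer
cycle of $K$ has the rest of $\phi$ on its bounded side.
Thus $\sigma$ is a rotation, and $\phi$ has the same matrix as $\sigma$.
The left side of (\ref{eqn:trace}) is zero by (\ref{eqn:rotation}), and
the right side is zero because all rotations have trace zero.

This completes the induction, and Lemma \ref{lemma:trace} gives the
theorem.
\end{proof}

\end{document}
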